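# Self-injective dimension and the Artin–Schelter condition for arbitrary monomial algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford, Oswald and Zhang computed the self-injective dimension of a locally gentle algebra and determined when such an algebra is Artin–Schelter Gorenstein. We solve both problems for every monomial algebra on a finite quiver, without assuming finite dimension, noetherianity or finite presentation. We prove that the left and right self-injective dimensions agree for finitely presented monomial algebras, and that this fails in general. We also extend their Cohen–Macaulay criterion, their analogue of Stanley's theorem and their description of the prime spectrum.

## 1. Introduction

Let $k$ be any field and $Q$ a finite connected quiver with at least one arrow. Throughout, $A=kQ/I$ is a *monomial algebra*: $I$ is generated by a possibly infinite set of paths of length at least two. Paths compose from left to right. A *relation* is a minimal path in $I$, and $B$ is the set of nonzero paths, including the trivial paths $e_v$. Put $J=A_{\ge1}$ and $S=A/J=\bigoplus_v S_v$.

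Modules are right modules, and need not be graded or finitely generated. We write $\underline{\mathrm{Ext}}$ for graded Ext and $\operatorname{id}$ for ungraded injective dimension. The oriented cycle with $r$ vertices is $C_r$.

### Previous results

Gentle algebras are Gorenstein by Geiss and Reiten [GR], and their homological dimensions are computed in [LGH]. Ford, Oswald and Zhang [FOZ] treated locally gentle algebras, which may be infinite dimensional. For these algebras they showed:

- The graded self-injective dimension is the greatest length of a finite maximal forbidden path, and is 0 or 1 if there is no such path.
- The Artin–Schelter (AS) Gorenstein ones are $kC_r$, $kC_r/J^2$ and those on 2-regular quivers.
- In the infinite-dimensional Cohen–Macaulay case, the AS Gorenstein property is equivalent to symmetry of the Hilbert series.

They also characterized the Cohen–Macaulay property and listed the prime ideals.

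For *finite-dimensional* monomial algebras, second syzygies are direct sums of path ideals [ZH]. Gorenstein symmetry follows from [GKK] and [AR]. Combinatorial Gorenstein criteria are given in [CSZ], [LZ] and [DGT], and the Auslander condition is studied in [Kl] and [KKM]. For general rings, Shaul [Sh] has shown that Gorenstein symmetry fails even in the noetherian case.

To my knowledge, [FOZ] is the strongest previous work on these Gorenstein questions for infinite-dimensional monomial algebras. The algebras there are quadratic, noetherian and of at most linear growth. Theorems A–C need none of these properties.

### New results

For $p\in B$, let $R(p)$ be the set of $q\in B$ such that $s(q)=t(p)$, $pq=0$, and $pq'\neq0$ for every proper prefix $q'$ of $q$. Define $L(p)$ symmetrically.

A path $q\in B$ is *saturated* if every $u\in B$ with $t(u)=t(q)$ and $uR(q)=0$ has $q$ as a suffix.

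An *$n$-chain* is a sequence $(p_1,\dots,p_n)$ in which $p_1$ is an arrow and $p_{i+1}\in R(p_i)$. Up to indexing, these are the chains of [GHZ] and [An]. Call an $n$-chain *defective* if either

- $p_n$ is not saturated, or
- another $n$-chain has the same initial vertex and the same first $n-1$ entries.

**Theorem A.** *For every monomial algebra $A$ and every $n\ge0$, the following are equivalent.*

1. *Every free module has injective dimension at most $n$.*
2. *$\operatorname{id}A_A\le n$.*
3. *The graded injective dimension of $A_A$ is at most $n$.*
4. *$\underline{\mathrm{Ext}}^{n+1}(S,A)=0$.*
5. *There is no defective $(n+1)$-chain.*

*In particular, with $\sup\emptyset=0$,*
$$\operatorname{id}A_A=\sup\{n:\text{there is a defective $n$-chain}\}.$$

Following [CSZ], call $(p,q)$ a *perfect pair* if $R(p)=\{q\}$ and $L(q)=\{p\}$. In that case $pq$ is a relation.

**Theorem B.**

1. *If $A$ is finitely presented, or more generally has finitely many perfect pairs, then $\operatorname{id}A_A=\operatorname{id}{}_AA$.*
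2. *Suppose $A$ is finitely presented, and let $\nu$ be the number of nontrivial proper suffixes of relations. Then $\operatorname{id}A_A$ is infinite or at most $\nu+1$. This bound is sharp, and $\operatorname{id}A_A$ is computable.*
3. *There is a monomial algebra on three generators with $\operatorname{id}A_A=2$ and $\operatorname{id}{}_AA=\infty$. The value 2 is the least possible in such an example.*

As in [FOZ], $A$ is *AS Gorenstein* if both self-injective dimensions equal some $d<\infty$, the groups $\underline{\mathrm{Ext}}^i(S,A)$ vanish for $i\ne d$, and $\underline{\mathrm{Ext}}^d(S,A)$ is an invertible $S$-bimodule concentrated in one degree. It is *AS regular* if it also has finite global dimension.

**Theorem C.** *For every monomial algebra $A$, the following are equivalent.*

1. *$A$ is AS Gorenstein.*
2. *For some $d$, we have $\underline{\mathrm{Ext}}^i(S,A)=0$ for all $i\neq d$ and $\dim\underline{\mathrm{Ext}}^d(S_v,A)=1$ for all $v$.*
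3. *$A$ is $kC_r/J^m$ with $m\ge2$, or $kC_r$, or a locally gentle algebra on a 2-regular quiver.*

*The only AS regular monomial algebras are the algebras $kC_r$.*

Thus, in infinite dimension, local gentleness is a consequence of the AS Gorenstein condition.

For the next theorem, take commuting variables $z_\alpha$ indexed by the arrows, and let $z^w$ be the monomial of a path $w$. Put
$$r_v(z)=\sum_{w\in B,\ s(w)=v}z^w,\qquad l_v(z)=\sum_{w\in B,\ t(w)=v}z^w.$$
A *string algebra* is a monomial algebra in which all in- and out-degrees are at most two and each arrow has at most one nonzero one-arrow extension on each side. We allow infinite dimension.

**Theorem D.** *Let $A$ be infinite dimensional.*

1. *If $A$ is noetherian on both sides, then $r_v$ and $l_v$ are rational. In this case $A$ is AS Gorenstein if and only if*
$$r_v(z)=\pm\, m_v\,l_{\pi(v)}(z^{-1})\quad\text{for all }v,$$
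*for some permutation $\pi$ of the vertices and Laurent monomials $m_v$ of a common degree.*
2. *If $A$ is a string algebra, then $A$ is AS Gorenstein if and only if its one-variable Hilbert series satisfies $h_A(z^{-1})=\pm z^jh_A(z)$ for some $j$.*
3. *The one-variable criterion fails for noetherian Cohen–Macaulay monomial algebras in general.*

Parts 1 and 2 need no Cohen–Macaulay hypothesis. Propositions 7.2 and 8.1 extend the results of [FOZ] on Cohen–Macaulay algebras and on primes.

The main tool is Theorem 3.2, a version of Huisgen-Zimmermann's syzygy theorem for arbitrary modules over arbitrary monomial algebras.

## 2. Path ideals

Up to degree shifts, there are exact sequences
$$0\to\bigoplus_{s(\alpha)=v}\alpha A\to e_vA\to S_v\to0,\qquad 0\to\bigoplus_{q\in R(p)}qA\to e_{t(p)}A\to pA\to0. \tag{1}$$
Hence the $n$th syzygy in the minimal graded resolution of $S$ is $\bigoplus p_nA$, summed over all $n$-chains.

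By (1), $\operatorname{Hom}(qA,A)$ is identified with the span of the paths $u$ satisfying $t(u)=t(q)$ and $uR(q)=0$. Denote this space by $\overline{Aq}$. It contains $Aq$, with equality exactly when $q$ is saturated.

We shall use three immediate observations.

- Every element of $R(p)$ is a nontrivial proper suffix of a relation.
- A nontrivial saturated path $q$ has $R(q)\ne\emptyset$.
- If $R(q)=\{q'\}$, then $q$ is saturated if and only if $L(q')=\{q\}$.

Also, for graded modules, each homogeneous component of $\underline{\mathrm{Ext}}$ is a direct summand of $\operatorname{Ext}$.

**Lemma 2.1.** *Let $U\subseteq B$ be a set of nontrivial paths starting at $v$, none a prefix of another. Put $M=e_vA/\bigoplus_{q\in U}qA$. The following are equivalent:*

*(a) $\underline{\mathrm{Ext}}^1(M,A)=0$;*

*(b) $U$ is empty or consists of one saturated path;*

*(c) $\operatorname{Ext}^1(M,F)=0$ for every free module $F$.*

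*Proof.* If $U$ is empty, all three hold.

If $|U|\geq2$, projection onto one summand is a degree-zero map $\bigoplus qA\to A$. It does not extend to $e_vA$, since the degree-zero maps $e_vA\to A$ are the scalar multiples of the inclusion. So all three fail.

If $U=\{q\}$, then $\underline{\mathrm{Ext}}^1(M,A)=\overline{Aq}/Aq$. Since $qA$ is cyclic, $\operatorname{Ext}^1(M,F)$ is a direct sum of copies of this space. ∎

Applying the lemma to the summands of the $(n-1)$st syzygy of $S$ gives, for $n\ge1$,
$$\underline{\mathrm{Ext}}^n(S,A)\neq0\iff\text{there is a defective $n$-chain}. \tag{2}$$

The difficulty in Theorem A is to pass from the single module $S$ to all modules.

## 3. Second syzygies of arbitrary modules

We realize $A$ as a corner of an algebra $E$ of global dimension at most two. For $A=k[x]/(x^m)$, it is the Auslander algebra. The two-step computation in Lemma 3.1 is modelled on strongly quasi-hereditary algebras [Ri].

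Let $E$ have as basis the triples $(p,w,q)$, where $w\in B$, $p$ is a prefix of $w$, and $q$ is a suffix of $w$. The paths $p$ and $q$ may be trivial and may overlap. Define
$$(p,uq,q)\,(q,qu',q')=(p,uqu',q'),$$
read as zero if $uqu'=0$ in $A$. Products whose adjacent entries differ are zero.

This product is associative. The elements $f_p=(p,p,p)$ are orthogonal idempotents, and $E=\bigoplus f_pEf_q$. All $E$-modules $X$ are assumed to satisfy $X=\bigoplus Xf_q$.

Set $\deg(p,w,q)=2|w|-|p|-|q|$. This is a nonnegative grading with $E_0=\bigoplus kf_p$. For $e=\sum_vf_{e_v}$, taking the middle entry of a triple gives
$$eEe\cong A,\qquad f_pEe\cong pA,\qquad eEf_q\cong Aq.$$
These are isomorphisms of algebras, right $A$-modules and left $A$-modules respectively. The grading on $eEe$ is twice the path length.

**Lemma 3.1.** *Every right $E$-module has projective dimension at most two.*

*Proof.* The triples $(p,w,q)$ with $w\neq p$ span a submodule of $f_pE$. Left multiplication by the elements $(p,p\beta,p\beta)$ identifies it with $\bigoplus_\beta f_{p\beta}E$, where $\beta$ runs over the arrows with $p\beta\ne0$. The quotient $\Delta_p$ therefore has projective dimension at most one. It has basis $(p,p,q)$, with $q$ a suffix of $p$.

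Let $T_p=f_pE/f_pE_{>0}$. If $p$ is trivial, then $T_p=\Delta_p$. If $p=\alpha p'$ for an arrow $\alpha$, left multiplication by $(p,p,p')$ gives an exact sequence
$$0\to\Delta_{p'}\to\Delta_p\to T_p\to0.$$
Thus $E_0=\bigoplus T_p$ has projective dimension at most two.

Now take a minimal graded resolution of the bimodule $E$ by direct sums of shifts of the bimodules $Ef_p\otimes_kf_qE$. It exists by the graded Nakayama lemma, and it splits as a complex of left modules. Applying $X\otimes_E-$ therefore gives a projective resolution of any right module $X$.

For $X=E_0$ this resolution is minimal, so its term in homological degree three is zero. By Nakayama's lemma, the same is true of the bimodule resolution. ∎

**Theorem 3.2.**

*(a) The kernel of a degree-preserving map between nonnegatively graded free $A$-modules is a direct sum of shifted path ideals $pA$, with $p\in B$.*

*(b) The kernel of any homomorphism between free $A$-modules is isomorphic to a direct summand of a kernel as in (a).*

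*Proof.* For a map $\varphi:P\to P'$ of free modules, put $Z(\varphi)=\ker(\varphi\otimes_AeE)$. This is the kernel of a map between projective $E$-modules, so it is projective by Lemma 3.1. Since $P\otimes_AAq=Pq$, we have
$$Z(\varphi)f_q=\ker\varphi\cap Pq,\qquad Z(\varphi)e=\ker\varphi. \tag{3}$$

(a) After doubling the degrees in $P$ and $P'$, the module $Z(\varphi)$ is nonnegatively graded and projective. By Nakayama's lemma it is a direct sum of shifts of modules $f_pE$. Multiplying by $e$ gives the claim.

(b) Put a basis of $P'$ in degree zero. Give each basis element $\varepsilon_i$ of $P$ a degree $n_i\ge0$ at least as large as every degree occurring in $\varphi(\varepsilon_i)$. Let $\tau$ be a central variable of degree one. Define an $A[\tau]$-linear map
$$\varphi^h:P[\tau]\to P'[\tau],\qquad \varphi^h(\varepsilon_i)=\sum_j\varphi(\varepsilon_i)_j\,\tau^{n_i-j}.$$
As a map of $A$-modules, $\varphi^h$ is of the type in (a). Setting $\tau=1$ induces an $E$-linear map $Z(\varphi^h)\to Z(\varphi)$.

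This map is onto. Indeed, let $x\in\ker\varphi\cap Pq$. Its homogeneous components $x_j$ lie in $Pq$, so $x^h=\sum x_j\tau^{N-j}$ lies in $P[\tau]q$ for large $N$. The element $\varphi^h(x^h)$ is homogeneous and vanishes at $\tau=1$, so it is zero. By (3), $x^h$ is a preimage of $x$.

Since $Z(\varphi)$ is projective, the surjection splits. Multiplying by $e$ proves (b). ∎

Let $D$ denote the graded $k$-dual. Since $A$ is finite dimensional in each degree, tensor–Hom adjunction gives, for graded $M$,
$$\underline{\mathrm{Ext}}^i(M,A)\cong D\operatorname{Tor}_i(M,DA). \tag{4}$$

**Lemma 3.3.** *If $i\ge2$ and $\underline{\mathrm{Ext}}^i(S,A)=0$, then $\underline{\mathrm{Ext}}^i(M,A)=0$ for every nonnegatively graded module $M$.*

*Proof.* By (4), $\operatorname{Tor}_i(S,DA)=0$. Each $M/M_{\ge N}$ has a finite filtration whose factors are direct sums of modules $S_v$. Hence
$$\operatorname{Tor}_i(M/M_{\ge N},DA)=0\quad\text{for all }N.$$

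Apply the left-hand version of Theorem 3.2(b) to a free presentation of the left module $DA$. Its second syzygy is a direct summand of a *nonnegatively graded* left module $K$. Dimension shifting gives a natural injection
$$\operatorname{Tor}_i(-,DA)\hookrightarrow\operatorname{Tor}_{i-2}(-,K).$$

Let $x\in\operatorname{Tor}_{i-2}(M,K)$ lie in the image. By naturality, $x$ maps to zero in $\operatorname{Tor}_{i-2}(M/M_{\geq N},K)$. It therefore comes from $\operatorname{Tor}_{i-2}(M_{\ge N},K)$, which is concentrated in degrees at least $N$. This holds for all $N$, so $x=0$. Thus $\operatorname{Tor}_i(M,DA)=0$, and (4) finishes the proof. ∎

## 4. Proof of Theorem A

Dimension one needs a separate argument. Say that $A$ has *cyclic relations* if there are closed paths $c_1,\dots,c_g$, with $g\geq0$, and integers $m_j\ge2$ such that:

- no arrow occurs twice in the collection $c_1,\dots,c_g$, although vertices may repeat;
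- the relations are exactly the subpaths of length $m_j$ of the powers of $c_j$, for $1\le j\le g$.

This condition is left–right symmetric. For finite-dimensional algebras, compare the next result with [LZ].

**Proposition 4.1.** *If $\underline{\mathrm{Ext}}^2(S,A)=0$, then $A$ has cyclic relations. If $A$ has cyclic relations, then every free module has injective dimension at most one.*

*Proof.* Suppose $\underline{\mathrm{Ext}}^2(S,A)=0$. By Lemma 3.3, $\underline{\mathrm{Ext}}^1(pA,A)=\underline{\mathrm{Ext}}^2(A/pA,A)=0$ for all $p\in B$. So every $R(p)$ is empty or consists of one saturated path. In particular, each arrow begins at most one relation, and the set $\Sigma=\bigcup_pR(p)$ is finite.

Each $q\in\Sigma$ is saturated, so $R(q)=\{q^+\}$ and $L(q^+)=\{q\}$ for some $q^+\in\Sigma$. The map $q\mapsto q^+$ is injective, hence a permutation of $\Sigma$. Consequently $|L(q)|=1$ for all $q\in\Sigma$.

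For a relation $\alpha q$, with $\alpha$ an arrow, put $\theta(\alpha q)=qq^+$. This is a relation at least as long as $\alpha q$.

The map $\theta$ is injective. Indeed, if $\theta(\alpha q)=\theta(\alpha'q')$, we may assume that $q$ is a prefix of $q'$. Then $\alpha\in L(q')=\{\alpha'\}$. The two relations have the same first arrow, so they are equal.

Thus $\theta$ permutes the finite set of relations, and therefore preserves length. It has the form
$$\alpha_1\cdots\alpha_m\mapsto\alpha_2\cdots\alpha_{m+1}.$$
The first arrows of the relations in each orbit form the required closed paths.

For the second assertion, let $c=\alpha_1\cdots\alpha_r$ be one of the closed paths, with relation length $m$. Let $\Lambda_c$ be $kC_r$ modulo all paths of length $m$. This is a finite-dimensional self-injective algebra. An $A$-module $Y$ gives a $\Lambda_c$-module $Y^c$, with the space $Ye_{s(\alpha_i)}$ at vertex $i\in\mathbb Z/r$ and the maps given by the $\alpha_i$. The functor $Y\mapsto Y^c$ is exact.

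Place at vertex $i$ a path $w\in B$ that has target $s(\alpha_i)$ and does not end in $\alpha_{i-1}$. It generates a uniserial submodule of $A^c$ of length exactly $m$, which is projective. The module $A^c$ is the direct sum of these submodules. Hence $F^c$ is projective, and therefore injective, for every free $A$-module $F$.

Choose an exact sequence $0\to F\to Y\to Y'\to0$ with $Y$ injective. Then $Y^c\to Y'^c$ splits over $\Lambda_c$.

Let $M$ be any module. A class in $\operatorname{Ext}^1(M,Y')$ is represented by linear maps $\delta_\alpha:Me_{s(\alpha)}\to Y'e_{t(\alpha)}$ such that the action
$$(y,x)\alpha=(y\alpha+\delta_\alpha(x),\,x\alpha)$$
on $Y'\oplus M$ satisfies the relations. For the arrows on $c$, lift the $\delta_\alpha$ to $Y$ using a $\Lambda_c$-linear section of $Y^c\to Y'^c$. For arrows on no $c_j$, choose arbitrary linear lifts.

The closed paths share no arrows, and each relation lies along one of them. So the lifted maps satisfy the relations. Thus $0=\operatorname{Ext}^1(M,Y)\to\operatorname{Ext}^1(M,Y')$ is onto, and $Y'$ is injective. ∎

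*Proof of Theorem A.* The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ are clear, and $4\Leftrightarrow5$ is (2). Assume 4 and 5, and let $F$ be free.

Suppose $n=0$. Every out-degree is at most one, and every arrow $\alpha$ is saturated, so $R(\alpha)\ne\emptyset$. Hence $A$ is finite dimensional. Lemma 2.1 gives $\operatorname{Ext}^1(S,F)=0$. Induction on length and Baer's criterion show that $F$ is injective.

The case $n=1$ is Proposition 4.1.

Suppose $n\geq2$, and let $M$ be any module. By Theorem 3.2, a second syzygy $K$ of $M$ is a summand of a second syzygy $K'$ of a nonnegatively graded module $M'$. Moreover $K'$ is a direct sum of shifted path ideals. By (1), $M'$ has an $n$th syzygy $\bigoplus_jp_jA$ of the same form.

Lemma 3.3 gives $\underline{\mathrm{Ext}}^{n+1}(M',A)=0$, so $\underline{\mathrm{Ext}}^1(p_jA,A)=0$ for every $j$. By Lemma 2.1,
$$\operatorname{Ext}^{n-1}(K',F)=\prod_j\operatorname{Ext}^1(p_jA,F)=0.$$
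Its summand $\operatorname{Ext}^{n-1}(K,F)=\operatorname{Ext}^{n+1}(M,F)$ is therefore zero. ∎

## 5. Proof of Theorem B

**Part 1.** By symmetry, it suffices to assume $d=\operatorname{id}A_A<\infty$ and prove $\operatorname{id}{}_AA\le d$.

Put $\Sigma_0=B$ and $\Sigma_{j+1}=\bigcup_{p\in\Sigma_j}R(p)$. These sets decrease. For $q\in\Sigma_d$, the module $qA$ is a summand of a $d$th syzygy. Theorem A therefore gives
$$\operatorname{Ext}^i(qA,P)=0\qquad(q\in\Sigma_d,\ i\geq1,\ P\text{ projective}). \tag{5}$$

By Lemma 2.1, every $q\in\Pi:=\Sigma_{d+1}$ is saturated and belongs to a perfect pair $(q,q^+)$, with $q^+\in\Pi$. So $\Pi$ is finite, and the injective map $q\mapsto q^+$ permutes it. By (1), the syzygy of $qA$ is $q^+A$.

Let $X$ be the right module $DA$. We show that $X$ has finite projective dimension, adapting a standard argument for Gorenstein projective modules (compare [Ho]).

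For $q\in\Pi$, the module $qA$ has a resolution by finitely generated graded projectives. On such projectives $\operatorname{Hom}(-,X)=D$, which is exact. Hence $\operatorname{Ext}^1(qA,X)=0$.

Let $G$ be an $N$th syzygy of $X$, where $N=d+3$. By (5),
$$\operatorname{Ext}^{N+1}(qA,G)\cong\operatorname{Ext}^1(qA,X)=0.$$
Since taking syzygies permutes the modules $qA$, it follows that $\operatorname{Ext}^1(qA,G)=0$ for all $q\in\Pi$.

By Theorem 3.2, (1) and Schanuel's lemma, $G$ is a summand of a module $W$ that is a direct sum of projectives and modules $qA$ with $q\in\Pi$. Since $q\mapsto q^+$ is onto, there is an exact sequence
$$0\to W\to P\to W'\to0,$$
with $P$ projective and $W'$ a direct sum of modules $qA$, $q\in\Pi$. As $\operatorname{Ext}^1(W',G)=0$, the retraction $W\to G$ extends to $P$. Thus $G$ is projective.

So $n=\operatorname{pd}X$ is finite. The functor $\operatorname{Ext}^n(X,-)$ is nonzero and right exact, so it is nonzero on some free module. Theorem A gives $n\le d$. By the left-hand version of (4),
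$$\underline{\mathrm{Ext}}_{A^{\rm op}}^{d+1}(S,A)\cong D\operatorname{Tor}_{d+1}(X,S)=0.$$
Theorem A for $A^{\rm op}$ now gives $\operatorname{id}{}_AA\le d$.

**Part 2.** Suppose $2\le d=\operatorname{id}A_A<\infty$, and take a defective $d$-chain. If two of $p_2,\dots,p_d$ were equal, repeating the segment between them would give a longer chain with the same last two entries. That chain would be defective, contradicting Theorem A. Hence $d-1\le\nu$.

Equality holds for the linearly oriented quiver with $r\ge2$ vertices and $J^2=0$, where $d=r-1$ and $\nu=r-2$.

To compute $\operatorname{id}A_A$, it thus suffices to inspect the finitely many chains of length at most $\nu+2$. Saturation is a finite check: if the relations have length at most $\ell+1$, only paths $u$ of length at most $\ell$ need be tested.

**Part 3.** Put $q_i=ab^ic$ and
$$A=k\langle a,b,c\rangle/(q_iq_{i+1}:i\ge1).$$
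Inspecting the positions of $a$ and $c$ gives, for $i\ge1$,
$$R(q_i)=\{q_{i+1}\},\qquad L(q_{i+1})=\{q_i\},\qquad L(q_1)=\emptyset.$$
So every $q_i$ is saturated.

The 2-chains are $(a,b^icq_{i+1})$, and they are defective. Since $R(b^icq_{i+1})=\{q_{i+2}\}$, no 3-chain is defective. Hence $\operatorname{id}A_A=2$.

On the left, $(c,\ q_iab^{i+1},\ q_{i-1},\dots,q_1)$ is an $(i+1)$-chain for each $i\geq2$. It is defective because $L(q_1)=\emptyset$. Hence $\operatorname{id}{}_AA=\infty$.

Finally, Proposition 4.1 shows that self-injective dimension at most one is a left–right symmetric condition for every monomial algebra. ∎

The following special case contains the formula of [FOZ]. For finite-dimensional algebras, see [CSZ].

**Corollary 5.1.** *Suppose all relations have length two. Let $\mathcal G$ have the arrows of $Q$ as vertices, with an edge $\alpha\to\beta$ for each relation $\alpha\beta$. Then $\operatorname{id}A_A<\infty$ if and only if each connected component of $\mathcal G$ is acyclic or is an oriented cycle.*

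*In that case $\operatorname{id}A_A$ is the greatest number $m$ of vertices on a directed path in an acyclic component. If there is no acyclic component, it is 0 for $kC_r/J^2$ and 1 otherwise.*

*Proof.* Chains are directed walks in $\mathcal G$. A vertex on an oriented cycle ends chains of every length. If $\operatorname{id}A_A<\infty$, it must therefore have out-degree one. By Theorem B it also has in-degree one. So the cycle is a whole component.

Conversely, a chain of length at least two in a cycle component is not defective. A longest chain in an acyclic component ends in an arrow $\alpha$ with $R(\alpha)=\emptyset$, so it is defective. This gives the value $m$.

If all components are cycles, all arrows are saturated. There is then no defective 1-chain exactly when all out-degrees in $Q$ are one, that is, when $A=kC_r/J^2$. ∎

For a locally gentle algebra, the components of $\mathcal G$ are exactly its finite and infinite maximal forbidden paths.

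## 6. Proof of Theorem C

Say that $A$ has *permutation type* if there is a permutation $\sigma$ of the arrows, with $s(\sigma\alpha)=t(\alpha)$, such that the nontrivial paths in $B$ are exactly
$$\alpha\,\sigma(\alpha)\cdots\sigma^j(\alpha)\qquad(j\ge0). \tag{6}$$
Each vertex then has equal in- and out-degree. The case where all these degrees are one is $A=kC_r$. The case where they are all two is exactly that of locally gentle algebras on 2-regular quivers.

For $u\in B$, let $\epsilon(u)$ be the number of arrows $\alpha$ with $u\alpha\ne0$. The space $\operatorname{Hom}(S,A)$ is spanned by the paths with $\epsilon(u)=0$.

Suppose that $\operatorname{Hom}(S,A)=0$. Then (1) gives an exact sequence
$$0\to Ae_v\to\bigoplus_{s(\alpha)=v}\overline{A\alpha}\to\underline{\mathrm{Ext}}^1(S_v,A)\to0.$$
The first map sends $u$ to $(u\alpha)_\alpha$. Counting in the path bases yields
$$\dim\underline{\mathrm{Ext}}^1(S_v,A)=\sum_{u\in B,\ t(u)=v}(\epsilon(u)-1)+\sum_{s(\alpha)=v}\dim\overline{A\alpha}/A\alpha. \tag{7}$$
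All terms on the right are nonnegative.

**$1\Rightarrow2$.** An invertible $S$-bimodule is $S$ twisted by a permutation of the vertices, so this is immediate.

**$2\Rightarrow3$.** Suppose first that $\underline{\mathrm{Ext}}^1(S,A)=0$. By (2), all out-degrees are at most one and every arrow begins a relation. By Theorem A and Proposition 4.1, $A$ has cyclic relations. Since $Q$ is connected, $A=kC_r/J^m$.

Otherwise $d=1$. Then $\operatorname{Hom}(S,A)=0$, and (7) equals 1 for every $v$. If a nontrivial path $u$ had $\epsilon(u)\ge2$, both $u$ and $e_{t(u)}$ would contribute to (7). Hence $\epsilon(u)=1$ for all nontrivial $u$.

Let $\sigma\alpha$ be the unique arrow with $\alpha\,\sigma\alpha\neq0$. The nontrivial paths in $B$ are then given by (6), so all relations are quadratic. The term $u=e_v$ in (7) shows that every out-degree is one or two.

Let $V$ be the set of vertices of out-degree two, and let $U$ be the set of arrows starting in $V$. By (7), every $\alpha\in U$ is saturated. This has two consequences.

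- Since $R(\alpha)\ne\emptyset$, we have $t(\alpha)\in V$.
- If $\sigma\alpha'=\sigma\alpha$ for an arrow $\alpha'$, then $R(\alpha')=R(\alpha)$, and saturation forces $\alpha'=\alpha$.

So $\sigma$ permutes $U$. If an arrow $\beta$ ends in $V$, then $\sigma\beta\in U=\sigma U$, and the second consequence gives $\beta\in U$. No arrow therefore joins $V$ to its complement. Hence $V=Q_0$ or $V=\emptyset$.

If $V=Q_0$, then $A$ has permutation type with all degrees two.

If $V=\emptyset$, then $I=0$ and $\overline{A\alpha}=Ae_{t(\alpha)}$. By (7), $\alpha$ is the only arrow ending at $t(\alpha)$. Hence $A=kC_r$.

**$3\Rightarrow1$.** The algebra $kC_r/J^m$ is self-injective. Here $\operatorname{Hom}(S,A)=J^{m-1}$ is an invertible bimodule concentrated in one degree.

The other two types have cyclic relations and satisfy $\operatorname{Hom}(S,A)=0$. By (7), each $\underline{\mathrm{Ext}}^1(S_v,A)$ is one dimensional. By Proposition 4.1 and symmetry, both self-injective dimensions are one.

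Let $\alpha$ start at $v$. For $kC_r$, the space $\underline{\mathrm{Ext}}^1(S_v,A)$ is spanned by the map $\alpha\mapsto e_{t(\alpha)}$, of degree $-1$ and with left support $t(\alpha)$. In the 2-regular case it is spanned by the projection onto $\alpha A$, of degree 0 and with left support $v$. In both cases the bimodule $\underline{\mathrm{Ext}}^1(S,A)$ is invertible.

Finally, $kC_r$ is hereditary. The other algebras in the list have chains of every length, and so have infinite global dimension. ∎

## 7. Cohen–Macaulay algebras and Stanley's theorem

Let $B_n$ be the set of nonzero paths of length $n$, and put $b_n=|B_n|$. Call $u\in B$ *branching* if $\epsilon(u)\ge2$. Every suffix of a branching path is branching.

**Lemma 7.1.** *If $A$ is right noetherian, it has finitely many branching paths. In particular, $b_n$ is eventually constant.*

*Proof.* Suppose there are infinitely many. Choose a branching path $u$ and an arrow $\alpha$ such that $u\alpha$ is a prefix of infinitely many branching paths. Record a nonzero path $u\beta$ with $\beta\neq\alpha$, and repeat among the paths beginning with $u\alpha$.

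This records infinitely many paths, none a prefix of another. They generate a right ideal that is not finitely generated, a contradiction. It follows that $b_{n+1}\le b_n$ for large $n$. ∎

As in [FOZ], put $\operatorname{depth}A=\min\{i:\underline{\mathrm{Ext}}^i(S,A)\ne0\}$.

**Proposition 7.2.** *For every monomial algebra, the following Cohen–Macaulay conditions are equivalent:*

*(a) $\operatorname{GKdim}A=\operatorname{depth}A$;*

*(b) $A$ is finite dimensional, or $\epsilon(u)\geq1$ for all $u\in B$, with equality for all but finitely many $u$;*

*(c) $A$ is a finitely generated free right module over a polynomial subalgebra with homogeneous generators.*

*Proof.* The depth is 0 if some $\epsilon(u)=0$. Otherwise $A$ is infinite dimensional, and the case $n=0$ in the proof of Theorem A shows that the depth is 1.

A finite-dimensional algebra satisfies all three conditions, so assume $A$ is infinite dimensional.

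If (a) holds, both numbers are one, so all $\epsilon(u)\geq1$. If there were infinitely many branching paths, there would be one of each length. Then $b_{n+1}>b_n$ for all $n$, giving $\operatorname{GKdim}A\geq2$. Hence (b) holds.

If (b) holds, $b_n$ is bounded and right multiplication by $x=\sum_\alpha\alpha$ is injective. So $A$ is a nonnegatively graded torsion-free $k[x]$-module, and is free of finite rank. This is (c).

If (c) holds, $A$ is right noetherian. By Lemma 7.1, $\operatorname{GKdim}A=1$. A polynomial generator lies in $J$ and acts injectively on the right, so the depth is 1. ∎

### Proof of Theorem D

**Part 1.** Apply Lemma 7.1 on both sides. For large $n$, deleting the first arrow and deleting the last arrow are both bijections $B_{n+1}\to B_n$.

Let $\Xi$ be the set of two-sided infinite paths $\xi=(\xi_i)_{i\in\mathbb Z}$ whose finite subpaths are all nonzero. For large $n$, the map $\xi\mapsto\xi_0\cdots\xi_{n-1}$ is a bijection $\Xi\to B_n$. So $\Xi$ is finite and nonempty. It is shift invariant, so its elements have a common period $T$.

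Put $\Xi_v=\{\xi:s(\xi_0)=v\}$. Let $\mu(w)$ be the number of $\xi$ with $\xi_0\cdots\xi_{|w|-1}=w$, and set $\mu(e_v)=|\Xi_v|$. Then
$$g_v=\sum_{w\in B,\ s(w)=v}(\mu(w)-1)z^w$$
is a polynomial. Define
$$\xi[j]=z_{\xi_0}\cdots z_{\xi_{j-1}}\quad(j\ge0),\qquad \xi[j]=(z_{\xi_j}\cdots z_{\xi_{-1}})^{-1}\quad(j<0).$$
We have $\xi[j+T]=\xi[j]\,\xi[T]$ for all $j$, and
$$r_v=\sum_{\xi\in\Xi_v}\sum_{j\ge0}\xi[j]-g_v.$$
Thus $r_v$ is rational, and by symmetry so is $l_v$.

Summing geometric series gives $\sum_{j\ge0}\xi[j]=-\sum_{j<0}\xi[j]$ as rational functions. Expanded in descending total degree, the functional equation therefore reads
$$\pm\, m_v\sum_{w\in B,\ t(w)=\pi(v)}(z^{w})^{-1}=g_v+\sum_{\xi\in\Xi_v}\sum_{j<0}\xi[j]. \tag{8}$$

For a locally gentle algebra on a 2-regular quiver, (8) holds with $g_v=m_v=1$ and $\pi(v)=v$. For $kC_r$, it holds with $g_v=0$, $m_v=z_\alpha^{-1}$ and $\pi(v)=s(\alpha)$, where $\alpha$ is the arrow into $v$. By Theorem C, this proves one direction.

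Conversely, assume (8), and let $n$ be the common degree of the $m_v$. If $\Xi_v\ne\emptyset$, the sign in (8) is positive. Comparing degree $n+iT$ for $i\ll0$ gives
$$m_v\sum_{\eta\in\Xi_{\pi(v)}}\eta[T]^i=\sum_{\xi\in\Xi_v}\xi[n]\,\xi[T]^i.$$
By Vandermonde's determinant, this identity holds for all $i\in\mathbb Z$. Taking $i=0$ shows that $\xi[n]=m_v$ for every $\xi\in\Xi_v$.

Suppose $n\ge1$. Applying the last equality to $\xi$ and to its shift gives
$$m_{s(\xi_0)}\,z_{\xi_n}=z_{\xi_0}\,m_{t(\xi_0)}.$$
So $\xi_n$ is determined by $\xi_0$. By shift invariance and periodicity, $\xi$ is determined by $\xi_0\cdots\xi_{n-1}$. Hence $\mu(w)\le1$ whenever $|w|=n$, and the degree-$n$ part of $g_v$ has no positive coefficient. But for $\Xi_v\neq\emptyset$, equation (8) says that this part is $m_v$. This contradiction proves $n\le0$.

By (8), no $g_v$ now has terms of positive degree. Degree one gives $\mu(\alpha)=1$ for every arrow. Hence $\mu(w)\leq1$ for all nontrivial $w\in B$. There can then be no cancellation in the positive-degree part of $g_v$, so $\mu(w)=1$ for all such $w$.

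Thus $\xi\mapsto\xi_0$ identifies $\Xi$ with the set of arrows, and the shift exhibits $A$ as an algebra of permutation type. Moreover $|\Xi_v|\ge1$ is the out-degree of $v$, and $g_v=|\Xi_v|-1$.

Comparing top-degree terms in (8) gives either $|\Xi_v|=1$ and $n=-1$, or $|\Xi_v|=2$ and $n=0$. Since $n$ is independent of $v$, the degrees are all one or all two. Theorem C applies.

**Part 2.** For an infinite-dimensional string algebra, $b_1\ge b_2\ge\cdots$, and this sequence stabilizes at a positive value. So
$$g(z)=(1-z)h_A(z)=b_0+\sum_{n\ge1}(b_n-b_{n-1})z^n$$
is a polynomial with $g(1)>0$.

The functional equation gives $g(z^{-1})=\pm z^ig(z)$ for some $i$, and evaluation at 1 makes the sign positive. Thus $g$ is palindromic, with leading coefficient $b_0>0$. Its coefficients in degrees at least two are nonpositive, so $\deg g\le1$.

Hence $b_n=b_1$ for all $n\ge1$. Every nontrivial path in $B$ therefore extends uniquely on each side, and $A$ has permutation type. Palindromicity gives $b_1=b_0$ or $b_1=2b_0$. The out-degrees are thus all one or all two, and Theorem C applies.

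Conversely, these two types have Hilbert series $b_0/(1-z)$ and $b_0(1+z)/(1-z)$, which satisfy the equation.

**Part 3.** Let $A=k\langle a,b\rangle/(b^2,bab,a^3)$. Its nonzero words are the subwords of the powers of $aab$. By the proof of Proposition 7.2, $A$ is free of finite rank over $k[a+b]$ on both sides. So it is noetherian and Cohen–Macaulay. We have
$$h_A(z)=\frac{1+z+z^2}{1-z},\qquad h_A(z^{-1})=-z^{-1}h_A(z).$$
By Theorem C, $A$ is not AS Gorenstein. ∎

Both hypotheses in Part 1 are needed. The algebras $k\langle a,b\rangle/(ba)$ and $k\langle a,b\rangle/(a^2,b^2,ba)$ have series $1/((1-z_a)(1-z_b))$ and $(1+z_a)(1+z_b)$. Both satisfy the functional equation, and neither is AS Gorenstein.

## 8. Prime ideals

The algebra $E$ also gives a short description of the prime spectrum. This by-product is close in spirit to the category equivalence of Holdaway and Smith [HS].

Suppose the relations have length at most $\ell+1$, where $\ell\geq1$. The *Ufnarovskii graph* $\Gamma$ has vertex set $B_\ell$. Each $w\in B_{\ell+1}$ is an arrow from its prefix to its suffix. By [Uf], $\operatorname{GKdim}A<\infty$ exactly when each strongly connected component of $\Gamma$ that contains an arrow is an oriented cycle.

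**Proposition 8.1.** *The primes of $A$ containing $J$ are the annihilators of the $S_v$. The poset of all other primes is isomorphic to the poset of primes of $k\Gamma$ not containing every arrow. If $\operatorname{GKdim}A<\infty$, this poset is a disjoint union of copies of $\operatorname{Spec}k[y,y^{-1}]$, one for each cycle component of $\Gamma$.*

*Proof.* The first assertion is clear. Put $f=\sum_{|p|=\ell}f_p$. Nonzero paths of length at least $\ell$ correspond to paths in $\Gamma$, and this gives $fEf\cong k\Gamma$. Under our identifications,
$$eEfEe=J^\ell,\qquad fEeEf=(k\Gamma)_{\ge\ell}.$$

For an idempotent $e$ of a ring $H$, the map $\mathfrak p\mapsto e\mathfrak pe$ is an order isomorphism from the primes not containing $e$ onto $\operatorname{Spec}eHe$. Apply this standard fact to both $e$ and $f$ in $H=(e+f)E(e+f)$.

A prime not containing $e$ contains $f$ exactly when it contains $eEfEe$, and symmetrically. Both posets in the statement are therefore isomorphic to the poset of primes of $H$ containing neither $e$ nor $f$.

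Now suppose $\operatorname{GKdim}A<\infty$. The vertices not belonging to a given prime of $k\Gamma$ lie in one strongly connected component. If the prime omits an arrow, that component is a cycle $C_r$, and the prime comes from the quotient $kC_r$.

Let $y\in kC_r$ be the sum of the paths of length $r$. It is central and generates the $r$th power of the arrow ideal. The relevant primes are therefore those of $kC_r[y^{-1}]\cong M_r(k[y,y^{-1}])$. Such a prime contains exactly the vertices off its cycle, so primes from different cycles are incomparable. ∎

For a locally gentle algebra, take $\ell=1$. The cycles of $\Gamma$ are then the infinite maximal paths, and we recover the parametrization of primes in [FOZ].
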